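# Regular network topology minimizes the synchronization cost of Kuramoto oscillators beyond the linear approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Oscillators that share a frequency generally keep different phases, and in a power grid these differences dissipate energy. Watanabe measured this cost by the mean squared phase difference across edges and reported, from simulations at mean degree 4, that rich-club networks minimize it. We study the same problem for large networks, using the full nonlinear Kuramoto equations. For Gaussian frequencies and every integer mean degree $d\ge4$, we prove that random regular networks are optimal to every order in the inverse coupling strength. The comparison covers all networks and all synchronized states, including unstable and twisted ones. Irregular degrees raise the cost at least in proportion to their mean absolute deviation, which rules out rich-club optima. For bounded symmetric frequencies and diverging mean degree, we find the exact minimum at every coupling above the mean-field locking threshold, and show that no network locks below that threshold.

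## I. Introduction

A power grid can run at one frequency and still lose energy, because the currents that hold its generators together are driven by phase differences. The wiring must be chosen before the fluctuations of supply and demand are known. This leads to a design question: given a number of edges, which network keeps phase differences smallest when the natural frequencies are random?

Watanabe [1] posed this question for the Kuramoto model. Numerical rewiring at mean degree 4 produced a dense core with peripheral nodes of low degree, and a mean-field argument was offered in support. No lower bound on the cost was proved.

Later studies expressed related measures of synchrony through the graph Laplacian $L$ by linearizing the dynamics [2,3]. In that approximation Watanabe's cost is proportional to $\operatorname{tr}L^+$, and hence to the average effective resistance. For $N$ nodes and mean degree $d$, Johnson and Walters [4] showed that the minimum of $N^{-1}\operatorname{tr}L^+$ lies asymptotically between $1/(d-1)$ and the regular-tree value $(d-1)/[d(d-2)]$. They also showed that regular graphs are not optimal at $d=3$. Mikaberidze and Taylor [5] treated a nonlinear design problem in which edge weights are fitted to frequencies known in advance.

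Even a complete solution of the linear problem would give only the leading term of the minimum cost. The nonlinear corrections depend on the topology, so they could favor a positive density of hubs or short cycles. The nonlinear equations also have twisted solutions, whose phases wind around cycles [6].

This paper treats the nonlinear problem in four steps.

1. We construct a reference cost from the nonlinear equations on the regular tree.
2. We show that whatever a network gains through nonlinearity or winding is a small fraction of what it loses in effective resistance, up to an error beyond all orders.
3. We show that random regular networks attain the reference cost.
4. We solve the problem at large mean degree without assuming strong coupling.

## II. Method

### A. Definition of synchronization cost

Let $G$ be a simple graph with $N$ nodes, $m=dN/2$ edges, adjacency matrix $A$ and degrees $k_i$. The phases obey

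$$\dot\theta_i=\omega_i-\epsilon\sum_jA_{ij}\sin(\theta_i-\theta_j),\qquad \omega_i=\omega_0+\sigma\xi_i. \tag{1}$$

The $\xi_i$ are independent and identically distributed, and are drawn after $G$ is chosen. Put $\eta=\sigma/\epsilon$, and let $\bar\omega$ be the mean of the $\omega_i$. For $\theta\in\mathbb R^N$, the cost and the frequency mismatch are

$$S(\theta)=\frac1m\sum_{ij\in E}(\theta_i-\theta_j)^2,\qquad \Delta(\theta)=\frac1\sigma\Big[\frac1N\sum_i(\dot\theta_i-\bar\omega)^2\Big]^{1/2}.$$

A state is locked when $\Delta=0$. Let $S^\circ\le S$ be the cost with each difference reduced to $(-\pi,\pi]$. The irregularity of $G$ is $I(G)=N^{-1}\sum_i|k_i-d|$.

Let $D$ be the oriented edge-by-node incidence matrix, so that $L=D^TD$, and let $P$ be the orthogonal projection onto the range of $D$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Frobenius norms.

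Except in Theorem 2 and its proof, $d\ge4$ is a fixed integer, the $\xi_i$ are standard Gaussian, and $\eta$ is below a small constant $\eta_0(d)$. Positive constants $c,C$ depend only on $d$ and may change between lines. We set

$$g=\frac{d-1}{d(d-2)},\qquad v=\frac{2g}d.$$

### B. Reference state on a regular network

Let $h(t)=t-\eta^{-1}\sin(\eta t)$, applied to vectors componentwise. In a locked state on a connected graph, $y=D\theta/\eta$ satisfies $y=DL^+\xi+Ph(y)$, which is the cutset-projection form of Eq. (1) [7]. We use a truncated version of this equation.

Fix an integer $1\le R\le\eta^{-1/4}$, and put $M=R^{3/2}$ and $\kappa=\eta^2M^2$. Then $\kappa R\le\eta$, and on $[-M,M]$

$$|h|\le\kappa M,\qquad |h'|\le\kappa,\qquad |h''|\le\kappa/M. \tag{2}$$

Let $G'$ be a $d$-regular multigraph, possibly infinite, in which loops count twice. We mark its matrices by primes and define

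$$Q'=1-\frac{L'}{2d},\qquad \Gamma'=\frac1{2d}\sum_{t=0}^{R-1}Q'^t,\qquad H'=D'\Gamma',\qquad P'=H'D'^T.$$

The absolute row sums of $H'$ and $P'$ are at most $R/d$ and $R$. The spectral theorem gives $\|H'\|\le\sqrt R$ and $0\le P'\le1$.

Let $\hat\xi$ be $\xi$ clipped to $[-\sqrt R,\sqrt R]$, and put $f=H'\hat\xi$. Define edge vectors $\delta,\chi,\nu$ by

$$\delta=f+P'h(\delta),\qquad \chi=\delta+P'\nu,\qquad \nu=h'(\delta)\chi. \tag{3}$$

By Eq. (2) and contraction in the maximum norm, there is a unique solution with $|\delta_e|\le M$ and $|\chi_e|\le2M$. The vector $\delta$ is the reference state, and $\chi,\nu$ will serve as Lagrange multipliers. All three are odd functions of $\xi$.

On a finite $G'$, taking differences in Eq. (3) shows that $\delta$ is $2\sqrt R$-Lipschitz in $\xi$ in the Euclidean norm. Likewise, $h(\delta)$ and $\nu$ have Lipschitz constants at most $C\kappa\sqrt R\le C\eta$.

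On the infinite $d$-regular tree, with independent $\xi_i$, let

$$\phi_R=\mathbb E\big[(\delta_e+f_e)h(\delta_e)\big].$$

The reference cost is $S_d(\eta)=\eta^2(v+\phi_R)$ with $R=\lfloor\eta^{-1/4}\rfloor$.

## III. Results

### A. Minimum cost at fixed mean degree

**Theorem 1.** Let $d\ge4$ be an integer, let $\eta\le\eta_0(d)$, and put $\mathcal E=C\big(N^{-c}+e^{-c\eta^{-1/4}}\big)$.

(a) For every $G$ of mean degree $d$, with probability at least $1-CN^{-c}$, every $\theta$ with $\Delta(\theta)\le e^{-1/\eta}$ satisfies

$$S(\theta)\ge S^\circ(\theta)\ge S_d(\eta)\,\big[1+cI(G)-\mathcal E\big].$$

(b) Let $G$ be a uniformly random $d$-regular graph. With probability tending to 1 as $N\to\infty$, uniformly in $\eta$, there is a state with $\Delta\le e^{-1/\eta}$ and $S\le S_d(\eta)(1+\mathcal E)$. If $\eta\le c/\sqrt{\log N}$, this state can be taken to be exactly locked and linearly stable.

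(c) $S_d(\eta)=v\eta^2+v^2\eta^4+O(\eta^5)$. In particular, $S_4(\eta)=\frac3{16}\eta^2+\frac9{256}\eta^4+O(\eta^5)$.

As $N\to\infty$, the error $\mathcal E$ becomes smaller than every power of $\eta$. Thus no change of topology lowers the cost at any order of the strong-coupling expansion.

For large $N$, the condition $\eta\le\eta_0$ covers every coupling at which exact locking has appreciable probability. Indeed, at least half the nodes have degree at most $2d$, and each of them needs $|\omega_i-\bar\omega|\le2d\epsilon$. This forces $\eta\le C/\sqrt{\log N}$. Allowing a small mismatch keeps the theorem meaningful at fixed $\eta$ as well.

### B. Rich-club organization

If a fraction $q$ of the nodes are leaves, then $I(G)\ge2(d-1)q$. If nodes of degree at least $2d$ hold a fraction $q$ of all edge ends, then $I(G)\ge dq$. In either case the cost is at least $S_d(\eta)(1+cq-\mathcal E)$.

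Conversely, a large network that meets the bound in Theorem 1(b) with probability at least $1/2$ has at most $C\mathcal EN$ nodes of degree different from $d$. Its degree distribution is concentrated at one value, in contrast to the bimodal distribution reported in Ref. [1].

### C. Minimum cost at large mean degree

Now let the $\xi_i$ have any symmetric law with $\operatorname{ess\,sup}|\xi|=1$. For $0\le x\le1$ put

$$\mathcal C(x)=\mathbb E\sqrt{1-x^2\xi^2},\qquad \mathcal V(x)=\mathbb E\arcsin^2(x\xi),\qquad K_c^{-1}=\max_{0\le x\le1}x\,\mathcal C(x).$$

The number $K_c$ is the locking threshold of the all-to-all model [8]. For $K>K_c$, let $x_*$ be the smallest root of $Kx\,\mathcal C(x)=1$.

**Theorem 2.** Take any sequence of networks with mean degree $d\to\infty$, and let $\epsilon=K\sigma/d$ with $K>0$ fixed. The following hold almost surely.

(a) If $K<K_c$, no sequence of states has $\Delta\to0$, even along a subsequence.

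(b) If $K>K_c$, every sequence of states with $\Delta\to0$ has $\liminf S\ge2\mathcal V(x_*)$.

The bound in (b) is sharp. On $d$-regular networks, the states $\theta_i=\arcsin(x_*\xi_i)$ have $\Delta\to0$ and $S\to2\mathcal V(x_*)$ in probability.

For example, $\xi=\pm1$ gives $K_c=2$ and minimum cost $\frac12\arcsin^2(2/K)$. Theorem 2 is proved in Appendix D.

### D. Proof of the lower bound in Theorem 1

We may assume that $N$ is large. Suppose also that $R\le\frac15\log N$, and put

$$\mu=e^{-R},\qquad \mathcal G=(L+\mu)^{-1},\qquad H=D\mathcal G,\qquad J=\sum_i(k_i-d)_+=\tfrac12NI(G).$$

Let $p_t$ be the diagonal entry of $Q'^t$ on the tree, and let $\rho=\max\{e^{-1/4},\frac12+\frac{\sqrt{d-1}}d\}<1$. By Kesten's results [9], $p_t\le\rho^t$ and $\sum_tp_t=2dg$. We measure all errors against

$$Y=\operatorname{tr}\mathcal G-Ng+\rho^RN.$$

Move $J$ edge ends from nodes of degree above $d$ to nodes of degree below $d$. This gives a $d$-regular multigraph $G'$ with the same node and edge labels as $G$. Solve Eq. (3) on $G'$, and write

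$$h_0=h(\delta),\qquad a=h_0+\nu,\qquad F=\langle\delta+f,h_0\rangle,\qquad \mathcal N_t=\operatorname{tr}Q'^t-Np_t.$$

Four estimates are proved in Appendices A–C.

**Lemma 1.** $Y\ge cJ+\frac34\rho^RN$.

**Lemma 2.** We have $0\le\mathcal N_t\le C(t+R)Y$, and $L$ has at most $CY$ eigenvalues in $[0,1/R]$. Moreover,

$$\|P-P'\|_1\le CRY,\qquad \|H-H'\|_1\le CR^{3/2}Y,\qquad \|H-H'\|_2^2\le CR^2Y.$$

**Lemma 3.** $|\mathbb EF-m\phi_R|\le C\eta^2R^6Y$.

**Lemma 4.** With probability at least $1-CN^{-c}$, every $w\in(2\pi/\eta)(1-P)\mathbb Z^m$ satisfies $|\langle\nu,w\rangle|\le C\eta(\|w\|^2+RY)$.

We also use two standard facts [10]. A Lipschitz function $\Phi$ of a standard Gaussian vector has $\operatorname{Var}\Phi\le\mathbb E\|\nabla\Phi\|^2$. If its Lipschitz constant is $\ell$, then $\mathbb P(|\Phi-\mathbb E\Phi|>t)\le2e^{-t^2/2\ell^2}$. Consequently, for odd vector functions $a_1,a_2$ of $\xi$ with Lipschitz constants $\ell_1,\ell_2$, and a fixed matrix $T$,

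$$|\mathbb E\langle a_1,Ta_2\rangle|\le\ell_1\ell_2\|T\|_1,\qquad \operatorname{Var}\langle a_1,Ta_2\rangle\le4\ell_1^2\ell_2^2\|T\|^2N. \tag{4}$$

The first bound follows from the singular value decomposition of $T$. The second follows from $\|a_k\|\le\ell_k\|\xi\|$.

**The linear part.** Take any $\theta$ with $\Delta\le e^{-1/\eta}$, and let $\eta y$ be $D\theta$ reduced to $(-\pi,\pi]$. Then $S^\circ=\eta^2\|y\|^2/m$, and $w=(1-P)y$ belongs to the set in Lemma 4.

With $s=y-h(y)$ and $\zeta=(\dot\theta-\omega_0)/\sigma$, Eq. (1) reads $D^Ts=\xi-\zeta$. Outside an event of probability at most $1/(N\mu^2)$, the mean of the $\xi_i$ has modulus at most $\mu$. Then $\|\zeta\|^2\le2\mu^2N$ for every such $\theta$.

Put $b=Ps-H\xi$. Since $D^Tb=\mu\mathcal G\xi-\zeta$, expanding the square gives

$$\|Ps\|^2=\langle\xi,\mathcal G\xi\rangle+\|b\|_\mu^2-\|\zeta\|^2/\mu,\qquad \|b\|_\mu^2:=\|b\|^2+\|D^Tb\|^2/\mu. \tag{5}$$

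**The nonlinear part.** From $y=w+Ps+Ph(y)$ we obtain

$$\|y\|^2-\|Ps\|^2=\|w\|^2+2\langle y-w,h(y)\rangle-\|Ph(y)\|^2.$$

Put $u=y-\delta$ and $r=h(y)-h_0$. By Eq. (3),

$$u=w+b+q+Pr,\qquad q:=(H-H')\xi+H'(\xi-\hat\xi)+(P-P')h_0,$$

$$\langle\delta,r\rangle=\langle\chi,r-h'(\delta)u\rangle+\langle\nu,u-P'r\rangle.$$

Also $F=2\langle\delta,h_0\rangle-\langle h_0,P'h_0\rangle$. Substitution gives the exact identity

$$\begin{aligned}\|y\|^2-\|Ps\|^2={}&F-\langle h_0,(P-P')h_0\rangle+2\langle a,q\rangle\\&+2\langle a,b\rangle+2\langle\nu,w\rangle+2\langle(P-P')\nu,r\rangle+2\langle\chi,r-h'(\delta)u\rangle\\&+\|w-(1-P)r\|^2+2\langle u,r\rangle-\|r\|^2.\end{aligned} \tag{6}$$

On each edge with $u_e\ne0$,

$$\frac{r_e}{u_e}=1-\cos\frac{\eta(y_e+\delta_e)}2\cdot\frac{\sin(\eta u_e/2)}{\eta u_e/2}\in[0,\tfrac32],$$

because $|\eta y_e|\le\pi$ and $|\eta\delta_e|\le1$. Hence $2\langle u,r\rangle-\|r\|^2\ge\|r\|^2/3$, and the third line of Eq. (6) is at least $c(\|w\|^2+\|r\|^2)$.

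In the second line, the global bound $|h''|\le\eta$ gives

$$2|\langle\chi,r-h'(\delta)u\rangle|\le2\eta M\|u\|^2\le8\eta M\big(\|w\|^2+\|b\|^2+\|q\|^2+\|r\|^2\big).$$

Here $\eta M\le\eta^{5/8}$ is small. Since $b=Pb$, we also have

$$2|\langle a,b\rangle|\le\tfrac12\|b\|_\mu^2+2\langle a,Va\rangle,\qquad V=\mu(DD^T+\mu)^{-1}P,$$

with $\|V\|_1\le\mu\operatorname{tr}\mathcal G\le CY$. We bound the other two terms by Lemma 4 and Young's inequality. The positive terms in Eqs. (5) and (6) then absorb all terms involving $w$, $b$ or $r$, leaving

$$\|y\|^2\ge\Psi-2\mu N-C\eta RY,$$

where

$$\begin{aligned}\Psi={}&\langle\xi,\mathcal G\xi\rangle+F-\langle h_0,(P-P')h_0\rangle+2\langle a,q\rangle\\&-2\langle a,Va\rangle-C\|(P-P')\nu\|^2-8\eta M\|q\|^2.\end{aligned}$$

This random variable does not depend on $\theta$.

**Averaging.** We have $\mathbb E(\xi_i-\hat\xi_i)^2\le Ce^{-R/2}$. Lemmas 1 and 2 and Eq. (4) therefore give

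$$\mathbb E\|q\|^2\le CR^2Y,\qquad |\mathbb E\langle a,q\rangle|\le C\eta R^{3/2}Y.$$

The other three error terms have means $O(\eta^2RY)$. Since $\eta R^{7/2}\le\eta^{1/8}$, Lemma 3 yields

$$\mathbb E\Psi\ge\operatorname{tr}\mathcal G+m\phi_R-C\eta^{1/8}Y.$$

Both $\|H\|^2$ and $R$ are at most $1/\mu$, so Eq. (4) gives $\operatorname{Var}\Psi\le CN/\mu^2$. Thus $\Psi\ge\mathbb E\Psi-\mu N$ except with probability $C/(N\mu^4)\le CN^{-1/5}$. Using $Ng=mv$, we conclude that for small $\eta_0$

$$\|y\|^2\ge m(v+\phi_R)+\tfrac12Y-C\rho^RN.$$

Take the largest permitted $R$. Lemma 1 now gives part (a), once we have Eq. (8) and part (c), which are proved next.

### E. Attainment and expansion

With probability tending to 1, a random $d$-regular graph has second Laplacian eigenvalue at least $c$ [11]. Also, all but $\sqrt N$ of its nodes have a tree as their neighborhood of radius $c\log N$ [12]. Fix such a graph. Expanding $L^+$ in powers of $1-L/2d$ up to this radius gives $\operatorname{tr}L^+=Ng+O(N^{1-c})$. Hence $Y\le CN^{1-c}+\rho^RN$.

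Let $\tilde h$ equal $h$ for $|\eta t|\le\pi/3$, continued by constants outside this interval. It is $\frac12$-Lipschitz. Therefore

$$y=f_0+P\tilde h(y),\qquad f_0=DL^+\xi,$$

has a unique solution, which is odd and $C$-Lipschitz in $\xi$. Choose $\theta$ with $D\theta=\eta y$. Its mismatch is $\Delta=N^{-1/2}\|D^T(h-\tilde h)(y)\|$.

Gaussian concentration gives $\mathbb P(|\eta y_e|>\pi/3)\le2e^{-c/\eta^2}$, as well as $\mathbb E\Delta^2\le Ce^{-c/\eta^2}$ and $\operatorname{Var}\Delta\le C/N$. Hence

$$\mathbb P(\Delta>e^{-1/\eta})\le C\min\{e^{-c/\eta^2},\,e^{2/\eta}/N\},$$

which tends to zero uniformly in $\eta$.

If $\eta\le c/\sqrt{\log N}$, a union bound puts all phase differences in $[-\pi/3,\pi/3]$ with probability tending to 1. The state is then exactly locked. Its Jacobian is minus a Laplacian with positive weights, so it is stable modulo a common rotation.

To compute the cost, take $G'=G$. The spectral gap gives $\|DL^+-H'\|+\|P-P'\|\le Ce^{-cR}$. Since $\tilde h(\delta)=h_0$,

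$$\|y-\delta\|\le2\|f_0-f+(P-P')h_0\|.$$

Thus $y-\delta$ and $f_0-f$ have mean squared norms at most $Ce^{-cR}N$. We also have $\|y\|^2=\|f_0\|^2+\langle y+f_0,\tilde h(y)\rangle$. Cauchy–Schwarz and Lemma 3 give

$$m^{-1}\mathbb E\|y\|^2=v+\phi_R+O(e^{-cR}+N^{-c}). \tag{7}$$

The left side does not depend on $R$. Letting $N\to\infty$ therefore shows that

$$|\phi_R-\phi_{R'}|\le Ce^{-cR}\qquad(R\le R'\le\eta^{-1/4}). \tag{8}$$

For part (c), take $R=\lceil C\log(1/\eta)\rceil$ with $C$ large. On the tree $|\delta_e-f_e|\le\kappa RM$, so

$$\phi_R=\tfrac13\eta^2\,\mathbb Ef_e^4+O(\eta^4R^{10}).$$

Up to an error $Ce^{-cR}$ in $L^4$, the variable $f_e$ is Gaussian with variance $(2/d)(L'\Gamma'^2)_{ii}=v+O(e^{-cR})$. Hence $\phi_R=v^2\eta^2+O(\eta^3)$, and Eq. (8) proves (c).

Finally, Eqs. (7) and (8) and $\operatorname{Var}\|y\|^2\le CN$ prove (b). ∎

## IV. Discussion

In both regimes studied here, equal degrees minimize the cost of phase differences. At fixed degree, the reason is that the single quantity $Y$ controls irregular degrees, cycles, slow modes and the number of cheap windings. Together these can recover only a small fraction of the resistance they add. At large degree, the optimum follows from one inequality for the two ends of an edge, valid down to the locking threshold.

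These results show that the rich-club conclusion of Ref. [1] does not extend to large synchronized networks of mean degree 4. They do not determine the optimum at the simulated values $N=50$, $\sigma=1$, $\epsilon=0.3$. At those values, however, a leaf can lock only if $|\omega_i-\bar\omega|\le0.3$, which has probability below $1/4$. The optimal networks found here resemble the homogeneous networks that Donetti, Hurtado and Muñoz obtained numerically for a different criterion [13].

The constants in Theorem 1 are not optimized, and the exponent $1/4$ is not claimed to be sharp. Mean degree 3 and fixed noninteger mean degrees are not covered. In Theorem 2, sharpness is proved for states with vanishing mismatch rather than for exactly locked states.

## Appendix A: Spectral estimates

**Proof of Lemma 1.** For an edge $ij$, put $p=p_{ij}=\mathcal G_{ii}-\mathcal G_{ij}$, $q=p_{ji}$ and $r=p+q$. The maximum principle gives $p,q,\mathcal G_{ij}>0$.

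The inverse of the block of $\mathcal G$ on $\{i,j\}$ is a Schur complement of $L+\mu$. Its off-diagonal entry is at most $-1$, because principal submatrices of $L+\mu$ have nonnegative inverses. That entry equals $-\mathcal G_{ij}/(pq+r\mathcal G_{ij})$. Hence $r<1$ and $\mathcal G_{ij}\ge pq/(1-r)$.

The function

$$\varphi(r)=\frac{r^2}2+\frac{r^3}{4(1-r)}$$

has $\varphi''\ge1$ and $\varphi(2/d)=2g/d$. Put $\beta=\varphi'(2/d)\le\varphi'(1/2)=1$. Multiply the identity $\sum_{j\sim i}p_{ij}=1-\mu\mathcal G_{ii}$ by $\beta-\mathcal G_{ii}$ and sum over $i$. This gives

$$N\beta-\operatorname{tr}\mathcal G-\frac{\mu N}4\le\sum_e\Phi_e,\qquad \Phi_e=\beta r-p^2-q^2-r\mathcal G_{ij}.$$

The lower bound on $\mathcal G_{ij}$ implies

$$\Phi_e\le\beta r-r^2+pq\,\frac{2-3r}{1-r}=\beta r-\varphi(r)-\frac{2-3r}{4(1-r)}(p-q)^2.$$

Let $\Phi_*=2(\beta-g)/d$. By convexity, $\beta r-\varphi(r)\le\Phi_*-\frac12(r-2/d)^2$. There are three cases.

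- For $r\le3/5$, the factor $(2-3r)/[4(1-r)]$ is at least $1/8$.
- For $3/5\le r\le2/3$, we get $\Phi_e\le\Phi_*-1/200$.
- For $r\ge2/3$, we get $\Phi_e\le\beta r-r^2\le\frac23\beta-\varphi(\frac23)\le\Phi_*-1/72$.

In every case $\Phi_e\le\Phi_*-c[(p-1/d)^2+(q-1/d)^2]$. Since $\sum_{j\sim i}p_{ij}\le1$, a node with $k_i>d$ has

$$\sum_{j\sim i}(p_{ij}-1/d)^2\ge\frac{(k_i-d)^2}{d^2k_i}\ge c(k_i-d).$$

Summing gives $\operatorname{tr}\mathcal G\ge Ng+cJ-\mu N/4$. The lemma follows because $\mu\le\rho^R$. ∎

**Proof of Lemma 2.** The matrices $D-D'$ and $L-L'$ have ranks and trace norms at most $4J$. The function

$$\gamma_n(\lambda)=\frac{1-(1-\lambda/2d)_+^n}{\lambda}$$

is nonincreasing, and $\gamma_R(L')=\Gamma'$. It is bounded by both $n/2d$ and $(1+\mu n)/(\lambda+\mu)$. For $n\ge R$, eigenvalue interlacing and Lemma 1 give

$$\operatorname{tr}\gamma_n(L)=\operatorname{tr}\gamma_n(L')+O(nJ)=Ng+\frac1{2d}\sum_{t<n}\mathcal N_t+O(nY).$$

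Also $(1+\mu n)\operatorname{tr}\mathcal G\le Ng+CnY$. Therefore

$$\frac1{2d}\sum_{t<n}\mathcal N_t+\sum_{\lambda\in\operatorname{spec}L}\Big[\frac{1+\mu n}{\lambda+\mu}-\gamma_n(\lambda)\Big]\le CnY.$$

Closed walks on the covering tree project to closed walks on $G'$, so $\mathcal N_t\ge0$. Every summand on the left is thus nonnegative. Taking $n=t+R$ bounds $\mathcal N_t$.

Next take $n=R$. For $\lambda\le1/R$ we have $(\lambda+\mu)^{-1}\ge R/2\ge4\gamma_R(\lambda)$. Hence

$$\sum_{\lambda\le1/R}(\lambda+\mu)^{-1}\le CRY, \tag{A1}$$

and there are at most $CY$ such eigenvalues.

The projection onto the range of $D'$ differs from $P$ by a matrix of rank $O(J)$ and norm at most 1. It exceeds $P'$ by a positive semidefinite matrix of trace at most $\operatorname{tr}Q'^R\le CRY$. This bounds $\|P-P'\|_1$.

Finally,

$$H-H'=HW+(D-D')\Gamma',\qquad W=Q'^R+(L'-L-\mu)\Gamma',$$

and $\|W\|_1\le CRY$. Let $\Pi$ project onto the image under $D$ of the eigenspaces with $\lambda\le1/R$. Since $\|(1-\Pi)H\|\le\sqrt R$, the matrix $(1-\Pi)(H-H')$ has trace norm at most $CR^{3/2}Y$ and operator norm at most $2\sqrt R$. By Eq. (A1), the matrix $\Pi(H-H')$ has rank at most $CY$ and squared Frobenius norm at most $CRY$. The remaining two bounds follow. ∎

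## Appendix B: Comparison with the tree

**Proof of Lemma 3.** On the covering tree of $G'$, regard $F_e=(\delta_e+f_e)h(\delta_e)$ as a function of the clipped inputs. Write $i\equiv j$ when two tree nodes cover the same node of $G'$. Independent inputs give $\mathbb EF_e=\phi_R$. By uniqueness in Eq. (3), inputs that are equal within each class reproduce the solution on $G'$. We compare the two laws by a replacement argument of Lindeberg type.

A smooth function $\Phi(x_1,\dots,x_n)$ differs from its additive part $\Phi(0)+\sum_i[\Phi(x_i\mathbf e_i)-\Phi(0)]$ by at most $\sum_{i<j}|x_ix_j|\sup|\partial_i\partial_j\Phi|$. The mean of the additive part depends only on the marginals. Apply this to one class at a time. Since $\mathbb E\hat\xi_i^2\le1$, the two means of $F_e$ differ by at most

$$\sum_{i\equiv j,\ i\ne j}\sup|\partial_i\partial_jF_e|. \tag{B1}$$

The first derivatives bounded below are summable, which justifies the passage to infinitely many inputs.

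Let $B$ be the unsigned incidence matrix of the tree, so that $B^TB=2dQ'$. Put

$$Z=\Gamma'\sum_{n\ge0}(2d\kappa Q'\Gamma')^n=z(Q'),\qquad U=BZ.$$

The power series $z$ has nonnegative coefficients, with $z(1)\le R/d$ and $z'(1)\le CR^2$. Differentiating Eq. (3) and summing the Neumann series gives

$$|\partial_if_e|,\ |\partial_i\delta_e|\le U_{ei},\qquad |\partial_i\partial_j\delta_e|\le\frac\kappa M\sum_{e'}(BZB^T)_{ee'}U_{e'i}U_{e'j}.$$

By Eq. (2),

$$|\partial_i\partial_jF_e|\le C\kappa\sum_{e'}(1+\kappa BZB^T)_{ee'}U_{e'i}U_{e'j}.$$

The kernel in parentheses projects to a symmetric matrix on the edges of $G'$ with row sums at most 2. Summing Eq. (B1) over one lift of each edge therefore gives

$$|\mathbb EF-m\phi_R|\le C\kappa\sum_e\ \sum_{i\equiv j,\ i\ne j}U_{ei}U_{ej}.$$

Write $2dx\,z(x)^2=\sum_tc_tx^t$. Summing $U_{ei}$ over a class gives the corresponding matrix entry on $G'$, where a loop has unsigned incidence 2. With the terms $i=j$ included, the double sum is thus $\sum_tc_t\operatorname{tr}Q'^t$, evaluated on $G'$. The terms $i=j$ contribute $N\sum_tc_tp_t$. By Lemma 2, the difference is

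$$\sum_tc_t\mathcal N_t\le CY\sum_tc_t(t+R)\le CR^3Y.$$

Since $\kappa=\eta^2R^3$, the lemma follows. ∎

## Appendix C: Twisted states

**Proof of Lemma 4.** We count the vectors $w$ with $\|w\|^2\le t$, where $t\ge RY$. Each satisfies $\eta w\equiv D\vartheta\pmod{2\pi}$ for some real $\vartheta$. The vector $u=e^{\mathrm i\vartheta}$ has $\langle u,Lu\rangle\le\eta^2t$. Its squared distance from the span of the eigenvectors with $\lambda\le1/R$ is therefore at most $R\eta^2t$.

By Lemma 2, that span has dimension at most $CY$. By Lemma 1, $N/Y\le2e^R$. The ball of radius $\sqrt N$ in the span thus has a $\sqrt Y$-net of size $e^{CRY}$, and some net point $u^0$ satisfies

$$\|u-u^0\|^2\le\ell:=R\eta^2t+Y.$$

Let $\vartheta^0=\arg u^0$, with $\arg0=0$. Shift the entries of $\vartheta$ by multiples of $2\pi$ so that $|\vartheta_i-\vartheta_i^0|\le\pi$. All but $4\ell$ nodes have $|u_i-u_i^0|<1/2$, and hence $|\vartheta_i-\vartheta^0_i|\le\pi/6$. At most $4d\ell+J\le C\ell$ edges meet the exceptional nodes.

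Writing $[\cdot]$ for reduction to $(-\pi,\pi]$, we have

$$\eta w=[D\vartheta^0]+D(\vartheta-\vartheta^0)+2\pi n,\qquad n\in\mathbb Z^m.$$

On an edge with no exceptional end, $n_e\ne0$ forces $\eta|w_e|\ge2\pi/3$, so $|n_e|\le C\eta^2w_e^2$. On every edge, $|n_e|\le C(1+\eta^2w_e^2)$. Thus $\sum_e|n_e|\le C\ell$, which leaves at most $(C+Cm/\ell)^{C\ell}\le e^{CR\ell}$ choices of $n$.

Applying $1-P$ shows that $u^0$ and $n$ determine $w$. There are consequently at most $e^{CR\ell}\le e^{Ct}$ vectors to consider.

For each of them, $\langle\nu,w\rangle$ is centered and $C\eta\sqrt t$-Lipschitz in $\xi$. By Gaussian concentration and a union bound, all satisfy $|\langle\nu,w\rangle|\le C'\eta t$, except with probability $2e^{-t}$. Summing over $t=2^jRY$, $j\ge0$, and using $Y\ge\frac34N^{4/5}$ proves the lemma. ∎

## Appendix D: Large mean degree

We prove Theorem 2.

**An inequality for one edge.** For $K>K_c$ there is $\tau>0$ such that, for all $x_1,x_2\in[0,1]$,

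$$x_1\mathcal C(x_2)+x_2\mathcal C(x_1)\le\frac2K+\tau\big[\mathcal V(x_1)+\mathcal V(x_2)-2\mathcal V(x_*)\big]. \tag{D1}$$

To see this, replace $\xi$ by $|\xi|$ and put $a_x=\arcsin(x\xi)$ and $a_*=a_{x_*}$. Quotients by $\xi$ are read by continuity at zero. The left side of Eq. (D1) equals $\mathbb E[\sin(a_{x_1}+a_{x_2})/\xi]$. By concavity of the sine on $[0,\pi]$, it is at most $2/K+q(x_1)+q(x_2)$, where

$$q(x)=\mathbb E\big[\cos(2a_*)(a_x-a_*)/\xi\big].$$

The function $x\mathcal C(x)$ is concave, so $q'(x_*)=(x\mathcal C)'(x_*)>0$. Set $\tau=q'(x_*)/\mathcal V'(x_*)$. Then $b(\xi)=\cos2a_*-2\tau\xi a_*$ is decreasing and satisfies $\mathbb E[b/\cos a_*]=0$. For $x_*<x<1$,

$$q'(x)-\tau\mathcal V'(x)\le\mathbb E\Big[\frac b{\cos a_*}\cdot\frac{\cos a_*}{\cos a_x}\Big]\le0,$$

because the second factor increases with $\xi$. For $x<x_*$, both inequalities reverse. Thus $q-\tau\mathcal V$ is largest at $x_*$, which proves Eq. (D1).

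As $K\downarrow K_c$, either $\tau\to0$ or $x_*\to1$. In the second case, the bracket in Eq. (D1) is eventually negative for $x_1,x_2<1$. In both cases we obtain, using continuity,

$$x_1\mathcal C(x_2)+x_2\mathcal C(x_1)\le2/K_c\qquad(x_1,x_2\in[0,1]). \tag{D2}$$

**Local fields decouple from the frequencies.** Call $Af/d$ a field if all $|f_j|\le1$. The vector $f$ may depend on $\xi$. We use the fact that fields have small covering numbers, as in the mean-field theory of spin systems [14], and derive it by Maurey's sampling argument.

For real $f$, independently replace each $f_j$ by $\sqrt d\,\operatorname{sgn}f_j$ with probability $|f_j|/\sqrt d$, and by zero otherwise. By Markov's inequality, some outcome has at most $3N/\sqrt d$ nonzero entries and changes the field by at most $3/\sqrt d$ in mean square. There are only $e^{o(N)}$ such outcomes. Complex $f$ is split into real and imaginary parts.

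Apply Hoeffding's inequality, a union bound and the Borel–Cantelli lemma to a countable determining family of bounded Lipschitz test functions. Almost surely, the following holds: in every weak limit of the empirical joint law of $\xi_i$ and finitely many fields, $\xi$ has its original law and is independent of the fields.

These laws are tight, since fields are bounded by $k_i/d$, which is itself a field and has mean 1. Below we pass to subsequences along which they converge.

**The locking constraint.** Suppose $\Delta\to0$, and write

$$z_i=\frac1d\sum_{j\sim i}e^{\mathrm i\theta_j}=|z_i|e^{\mathrm i\psi_i}.$$

Equation (1) gives $\xi_i=K|z_i|\sin(\theta_i-\psi_i)+o(1)$ in mean square. Independence and $\operatorname{ess\,sup}|\xi|=1$ force $K|z|\ge1$ in the limit.

Choose a large $\Lambda$ that is not an atom of the limiting law of $k_i/d$, and call a node light if $k_i\le\Lambda d$. At least $(1-1/\Lambda)N$ nodes are light. Put $x_i=\min\{1,1/(K|z_i|)\}$ on light nodes and $x_i=0$ elsewhere. On light nodes, with errors that vanish on average,

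$$Kx_i|z_i|=1+o(1),\qquad \sin(\theta_i-\psi_i)=x_i\xi_i+o(1).$$

The field $\beta_j=d^{-1}\sum_{i\sim j}x_ie^{-\mathrm i\psi_i}$ satisfies $\sum_ix_i|z_i|=\sum_j\operatorname{Re}(\beta_je^{\mathrm i\theta_j})$. For light $j$, the summand is at most

$$|\beta_j|\sqrt{1-x_j^2\xi_j^2}-\operatorname{Im}(\beta_je^{\mathrm i\psi_j})\,x_j\xi_j+o(1).$$

By independence, this has the same limiting average as $|\beta_j|\mathcal C(x_j)$. For the other nodes, the summand is at most $|\beta_j|=|\beta_j|\mathcal C(x_j)$. Since $|\beta_j|\le d^{-1}\sum_{i\sim j}x_i$,

$$\frac1m\sum_{ij\in E}\big[x_i\mathcal C(x_j)+x_j\mathcal C(x_i)\big]\ge\frac2K\Big(1-\frac1\Lambda\Big)-o(1). \tag{D3}$$

Comparing with Eq. (D2) and letting $\Lambda\to\infty$ proves (a).

**The cost.** We may assume that $S$ stays bounded, and we ignore isolated nodes. Let a bar denote the average over a node's neighbors. The variance decomposition and Jensen's inequality give

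$$2mS=\sum_ik_i(\theta_i-\bar\theta_i)^2+\sum_i\sum_{j\sim i}(\theta_j-\bar\theta_i)^2\ge\sum_{t=\theta,\,\bar\theta}\ \sum_ik_i(\theta_i-\bar t_i)^2.$$

For either choice of $t$, let $s_i^2$ be its variance over the neighbors of $i$. The equality above shows that $\sum_ik_is_i^2\le2mS$.

For an integer $n$, put $u_i=\big(k_i^{-1}\sum_{j\sim i}e^{\mathrm it_j/n}\big)^n$. This is a function of fields, and Taylor's formula gives $|u_i-e^{\mathrm i\bar t_i}|\le s_i^2/2n$. The map $\arcsin\circ\sin$ is 1-Lipschitz, and $\arcsin$ is Hölder continuous with exponent $1/2$. Hence, on light nodes,

$$(\theta_i-\bar t_i)^2\ge\big[\arcsin(x_i\xi_i)-\arcsin\operatorname{Im}(u_ie^{-\mathrm i\psi_i})\big]^2-\frac{Cs_i}{\sqrt n}-o(1),$$

with an absolute constant $C$. By independence and symmetry of $\xi$, the limiting degree-weighted average of the square on the right is at least that of $\mathcal V(x_i)$. Letting $N\to\infty$ and then $n\to\infty$ gives

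$$S\ge\frac1m\sum_{ij\in E}\big[\mathcal V(x_i)+\mathcal V(x_j)\big]-o(1).$$

Together with Eqs. (D1) and (D3), this yields $\liminf S\ge2\mathcal V(x_*)-2/(K\tau\Lambda)$. Letting $\Lambda\to\infty$ proves (b).

Finally, take $\theta_i=\arcsin(x_*\xi_i)$ on a $d$-regular graph. These phases are independent, centered and bounded, so $S\to2\mathcal V(x_*)$ in probability. Also $\mathbb E|z_i-\mathcal C(x_*)|^2\le1/d$. Since $Kx_*\mathcal C(x_*)=1$, Eq. (1) gives $\Delta\to0$ in probability. ∎
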